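\documentclass[10pt]{iopart}
\def\Ai{{\rm Ai}}
\def\MNRAS{{\it Mon.\ Not.\ Royal Astron.\ Soc. }}
\def\ApJ{{\it Astroph.\ J. }}
\def\ApJL{{\it Astroph.\ J.\ Lett. }}

\begin{document}

\title[Disk Decoupling in SMBH Mergers]{Disk Decoupling and the Accretion
Afterglow of Super-massive Black Hole Mergers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the asymptotic behavior of a thin viscous disk around a
super-massive black hole (SMBH) binary on both sides of the merger,
including the interval after decoupling, where existing analytic models do
not apply. For either sign of the binary torque, the gas supply shuts off as
a stretched exponential, which we obtain together with its power-law
prefactor. The early afterglow is a delayed copy of this decline. For
viscosity $\nu\propto r^n$, the accretion rate at time $(6+n)\tau/(2-n)$
after merger is asymptotically an explicit multiple of the rate at time
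$\tau$ before merger, whatever the history of the disk. The same calculation
gives the density profile of the cavity at merger. We also find the exact
amplitudes of the long-term trends before and after merger, previously known
from a two-zone approximation with a fitted constant.
\end{abstract}

\maketitle

%--------------------------------------------------------
\section{INTRODUCTION}
\label{intro}
%--------------------------------------------------------

With the prospect of detecting gravitational waves (GWs) from space, a great
deal of effort has gone into predicting the light that accompanies a SMBH
merger. Among the many proposals reviewed by Schnittman
\cite{schnittman:13}, one needs little more than gravity and viscosity. The
binary eventually shrinks faster than its disk can follow, the black holes
lose their gas supply, and the source turns back on when the cavity refills.
That review describes the classical expectation of a nearly empty cavity,
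along with magneto-hydrodynamic (MHD) simulations in which the gas keeps up
with the binary \cite{noble:12}. To judge how far these pictures differ, one
needs to know how empty the classical theory says the cavity should be.

In this article we answer that question for the standard one-dimensional
disk, with an inner edge that follows the binary all the way to merger. We
find the law by which accretion shuts off, the profile of the gas left
behind, and a relation with no adjustable constant between the decline and
the afterglow. The results are proved within this model, and no simulations
are used.

In 2002, Armitage and Natarajan \cite{armitage:02} located decoupling by
comparing the inspiral speed with the viscous drift speed. Milosavljevi\'c
and Phinney \cite{milos:05} then estimated the delay of the afterglow. Its
light curve was calculated by Tanaka and Menou \cite{tanaka:10} and by
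Shapiro \cite{shapiro:10}, who release an assumed density profile at a
nominal decoupling time. Tanaka and Menou pointed out that a steep profile
lets some gas follow the binary past that time. Two-dimensional simulations
have since shown that decoupling is gradual \cite{farris:15,dittmann:23},
and that the velocity criterion locates it well \cite{dittmann:23}.

The closest analytic work is that of Zrake, Clyburn, and Feyan (ZCF)
\cite{zrake:25}. They showed that the weakening torque of the binary drives
power-law trends in the accretion rate long before and after merger, and
they modeled these by matching a relaxed inner zone to a frozen outer one.
Their formulae agree well with their simulations, but they are approximate
and contain one fitted constant. As the authors note, they are not expected
to hold within a decoupling time of merger. For negative torque they do fail
there: the model keeps brightening, while the simulations turn over and
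fade.

Our methods come from the study of Brownian motion near a curved wall. The
leading exponent of the survival probability goes back to Novikov
\cite{novikov:81}, and the Airy function appears in the work of Groeneboom
\cite{groeneboom:89} and Ferrari and Spohn \cite{ferrari:05}. Maillard and
Zeitouni \cite{maillard:16} used adiabatic estimates for a slowly varying
Airy operator, as we do below. Meerson and Smith \cite{meerson:19} described
optimal paths that follow a wall and leave it along a tangent, a
construction that gives leading exponents but no prefactors. Here we treat a
wall whose speed diverges in finite time and which exerts a torque, and we
carry the solution through that singularity with the prefactors included.

%--------------------------------------------------------
\section{CIRCUMBINARY DISKS}
\label{disks}
%--------------------------------------------------------

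The surface density of a thin Keplerian disk obeys \cite{lbp:74}
\begin{equation}
\frac{\partial\Sigma}{\partial t}=\frac{3}{r}\frac{\partial}{\partial r}
\left[r^{1/2}\frac{\partial}{\partial r}\left(\nu\Sigma r^{1/2}\right)\right].
\end{equation}
We take $\nu=\nu_0(r/r_0)^n$ with $0\le n\le1$, which includes constant
viscosity ($n=0$) and an alpha disk of fixed aspect ratio ($n=1/2$). The
merger is at $t=0$, and we write $\tau=-t$ before it. The separation shrinks
as $a\propto\tau^{1/4}$ \cite{peters:64}, and the disk ends at
$r_{\rm in}=\xi a$, with $\xi$ constant.

Like ZCF, we let the binary of mass $M$ receive angular momentum
$\ell\sqrt{GMa}$ per unit mass accreted, with $\ell$ constant. We impose
this condition at the moving edge. If $\dot M$ is the rate at which mass
crosses that edge, the viscous torque $g=3\pi\nu\Sigma\sqrt{GMr}$ there must
equal $\chi\dot M\sqrt{GMr_{\rm in}}$, where
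\begin{equation}
\chi=1-\lambda,\qquad \lambda=\ell/\sqrt{\xi}.
\end{equation}
We allow any $\chi\ge0$. A torque-free edge has $\chi=0$, and a binary that
loses angular momentum to the gas has $\chi>1$. After merger the remnant is
a torque-free point sink.

Four combinations of $n$ will recur:
\begin{equation}
\fl \mu=\frac{1}{4-2n},\qquad \gamma=\frac{2-n}{8},\qquad
\kappa=1-2\gamma,\qquad \delta=\mu\kappa=\mu-\frac18 .
\end{equation}
We measure time in units of $t_0=4r_0^2/[3(2-n)^2\nu_0]$, choose $r_0$ so
that $r_{\rm in}(-t_0)=r_0$, and set $x=(r/r_0)^{1-n/2}$. We also write
$\dot m=\dot M/\dot M_\infty$, where $\dot M_\infty$ is the supply rate, and
measure $g$ in units of $\dot M_\infty\sqrt{GMr_0}$. The problem becomes
\begin{equation}\label{pde}
g_t=g_{xx}+\frac{1-2\mu}{x}\,g_x,\qquad x>b=\tau^\gamma .
\end{equation}
The edge recedes at speed $V=\gamma\tau^{\gamma-1}$, and at $x=b$
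\begin{equation}\label{bc}
g=\chi\, b^{2\mu}\dot m,\qquad
\dot m=\frac{b^{1-2\mu}}{2\mu}\,(g_x-Vg).
\end{equation}
For $t>0$ we have $g(0,t)=0$ and $\dot m=\lim_{x\to0}g/x^{2\mu}$. The steady
disk around a single black hole is $g=x^{2\mu}$, with density
$\Sigma_s=\dot M_\infty/3\pi\nu$.

The progress of decoupling is measured by the ratio of the edge speed to the
viscous drift speed,
\begin{equation}
P=\frac{|\dot r_{\rm in}|}{3\nu/2r_{\rm in}}
=\frac{bV}{2\mu}=8\gamma^2\tau^{-\kappa}.
\end{equation}
Below, $-a_1=-2.3381$ is the first zero of the Airy function, and
$A_1=\Ai'(-a_1)=0.7012$. The sign $\simeq$ means that the ratio of the two
sides tends to one as $P\to\infty$, at fixed $n$ and $\chi$.

Our main results hold for any disk that, at some time before merger, has
$g\ge0$, not identically zero, with $g/(1+x^{2\mu})$ bounded. First, the
accretion rate shuts off as
\begin{equation}\label{decline}
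\dot m(-\tau)\simeq{\cal C}\,P^{\,p}\exp(-S-a_1\sigma),
\end{equation}
where
\begin{equation}\label{Ssigma}
S=\frac{P}{32\kappa},\qquad
\sigma=\frac{3}{\kappa}\left[\frac{(1-\gamma)^2P}{32}\right]^{1/3}.
\end{equation}
The power is $p=(13+2n)/(8+4n)$ for $\chi=0$, and $p=17/(8+4n)$ for
$\chi>0$. The history of the disk enters only through the constant
${\cal C}$, which is finite and strictly positive.

Second, the afterglow repeats the decline, reversed and stretched in time:
\begin{equation}\label{echo}
\fl \dot m\!\left(\frac{6+n}{2-n}\,\tau\right)\simeq
Q\left(1+\frac{\chi P}{2}\right)\left(\frac{\mu P}{2}\right)^{\mu-1/3}
e^{-\mu P/2}\;\dot m(-\tau).
\end{equation}
Here $P$ is evaluated at time $-\tau$, and
$Q=[\gamma/(1-\gamma)]^{2/3}/[A_1\Gamma(\mu)]$.

Third, the density at the moment of merger, at radius
$r=(1-\gamma)^{4\mu}r_{\rm in}(-\tau)$, is given by
\begin{equation}\label{profile}
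\fl \frac{\Sigma(r,0)}{\Sigma_s(r)}\simeq
\frac{1+\chi P/2}{32\sqrt\pi\,A_1(1-\gamma)^{\mu+7/6}}
\left(\frac{P}{32}\right)^{-5/6}e^{-P/32}\;\dot m(-\tau).
\end{equation}

Finally, for a disk that has been fed at the rate $\dot M_\infty$ since the
remote past, the trends at large $|t|$ are
\begin{equation}\label{wings}
\dot m(t)=1-\lambda\,c_\mp P^{\mu}+O(|t|^{-2\delta}),
\end{equation}
with $P=8\gamma^2|t|^{-\kappa}$. The coefficients before and after merger
are, respectively,
\begin{equation}\label{cpm}
\fl c_-=(8\mu^2)^\mu\,\frac{\Gamma(-\mu)\Gamma(\delta)}{\Gamma(\mu)\Gamma(-1/8)},
\qquad c_+=\frac{\sin\pi\mu}{\sin(\pi/8)}\;c_- .
\end{equation}
Table \ref{constants} lists the numbers for the two most common viscosity
laws.

\begin{table}[h]
\caption{\label{constants} Constants in equations
(\ref{decline})--(\ref{cpm}). The column $t/\tau$ is the stretch factor in
equation (\ref{echo}).}
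\begin{center}
\begin{tabular}{ccccccccc}
\hline
$n$ & $S/P$ & $a_1\sigma/P^{1/3}$ & $p\,(\chi=0)$ & $p\,(\chi>0)$ &
$t/\tau$ & $Q$ & $c_-$ & $c_+$\\
\hline
0 & 1/16 & 3.648 & 13/8 & 17/8 & 3 & 0.189 & 0.983 & 1.82\\
1/2 & 1/20 & 3.078 & 7/5 & 17/10 & 13/3 & 0.200 & 0.735 & 1.66\\
\hline
\end{tabular}
\end{center}
\end{table}

%--------------------------------------------------------
\section{ANALYTIC SOLUTION}
\label{solution}
%--------------------------------------------------------

We will use the maximum principle and the standard interior and boundary
estimates for linear parabolic equations \cite{lieberman:96}. The letter $C$
stands for constants whose values do not matter. Condition (\ref{bc}) can be
written as ${\cal B}g=0$, where
\begin{equation}\label{Bop}
{\cal B}g=\left[(1+\chi P)\,g-\frac{\chi b}{2\mu}\,g_x\right]_{x=b}.
\end{equation}
A function with a negative minimum at the edge has ${\cal B}g<0$, so
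solutions can be compared in the usual way. In particular $g$ stays
non-negative. Comparison with a multiple of $C+x^{2\mu}$, for large $C$,
shows that $g/(1+x^{2\mu})$ stays bounded through merger.

%--------------------------------------------------------
\subsection{The boundary layer}
\label{layer}
%--------------------------------------------------------

The function $w=x^{1/2-\mu}g$ satisfies
\begin{equation}\label{weq}
w_t=w_{xx}+\frac{1/4-\mu^2}{x^2}\,w .
\end{equation}
In the frame of the edge, the acceleration acts as a linear potential with
slope $k=\dot V/2=\gamma(1-\gamma)\tau^{\gamma-2}/2$. The quantities in
(\ref{Ssigma}) obey $\dot S=V^2/4$ and $\dot\sigma=k^{2/3}$, and we use
$\sigma$ as the time variable. Substituting
\begin{equation}\label{gauge}
\fl w=k^{1/6}e^{Vy/2-S}\phi(z,\sigma),\qquad y=x-b,\qquad z=k^{1/3}y
\end{equation}
into (\ref{weq}) gives, without approximation,
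\begin{equation}\label{phieq}
\phi_\sigma=\phi_{zz}-z\phi-\eta\,{\cal D}\phi+q\phi .
\end{equation}
Here ${\cal D}=z\partial_z+1/2$, and $\eta=\eta_0/\sigma$ with
$\eta_0=(2-\gamma)/\kappa>1$. The last coefficient is
$q=(1/4-\mu^2)/(k^{2/3}x^2)$, which lies between $0$ and $C\sigma^{-4}$.
Because $g$ grows only as a power of $x$, $\phi$ and its derivatives decay
exponentially in $z$ at each time.

The boundary condition becomes $\phi=\epsilon\phi_z$ at $z=0$. For $\chi>0$,
\begin{equation}\label{eps}
\fl \epsilon=\frac{k^{1/3}}{V/2+(2\mu/\chi+1/2-\mu)/b}
=\frac{\epsilon_0}{\sigma}+O(\sigma^{-4}),\qquad
\epsilon_0=\frac{3(1-\gamma)}{\kappa},
\end{equation}
and $\epsilon'=O(\sigma^{-2})$, where a prime on a function of time denotes
$d/d\sigma$. For $\chi=0$ we set $\epsilon=\epsilon_0=0$. In both cases
$\epsilon\to0$, which is why the torque drops out of the exponent in
(\ref{decline}). The accretion rate is exactly
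\begin{equation}\label{flux}
\dot m=\frac{b^{1/2-\mu}k^{1/2}e^{-S}\,\phi_z(0,\sigma)}
{2\mu+\chi(\mu P+1/2-\mu)} .
\end{equation}

Let $H=-\partial_z^2+z$ on $z>0$, with this boundary condition. Its
normalized ground state is $\psi\propto\Ai(z-E)$, where
$\Ai(-E)=\epsilon\,\Ai'(-E)$, so that $E=a_1-\epsilon+O(\epsilon^3)$. As
$\sigma\to\infty$, $\psi$ tends to
\begin{equation}
\psi_\infty(z)=\Ai(z-a_1)/A_1,
\end{equation}
which has unit norm and unit slope at $z=0$. We have
$\psi-\psi_\infty=O(\sigma^{-1})$ and $\psi_\sigma=O(\sigma^{-2})$, both
uniformly and in $L^2$. The second eigenvalue of $H$ is at least the second
Neumann eigenvalue, $3.248$, so the spectral gap exceeds $\Delta=0.9$.

We remove the decay of the ground state by writing
\begin{equation}\label{Lambda}
\fl \phi=\Lambda f,\qquad
\Lambda=\exp\left(-\int^\sigma E\,d\sigma\right)
\simeq{\rm const}\times\sigma^{\epsilon_0}e^{-a_1\sigma}.
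\end{equation}
Then $f_\sigma=-(H-E)f-\eta{\cal D}f+qf$. In $L^2(0,\infty)$, define
$N=\|f\|$, $A=\langle f,\psi\rangle$, and $B=\|f-A\psi\|^2=N^2-A^2$. The
operator ${\cal D}$ is antisymmetric, and both ${\cal D}\psi$ and
$\psi_\sigma$ are orthogonal to $\psi$. Taking inner products with $f$ and
with $\psi$ therefore gives
\begin{eqnarray}
(N^2)'\le-2\Delta B+C\sigma^{-4}N^2,\label{N}\\
|A'|=|\langle f,\eta{\cal D}\psi+\psi_\sigma+q\psi\rangle|
\le C\sigma^{-1}\sqrt B+C\sigma^{-4}N.\label{A}
\end{eqnarray}
The first inequality shows that $N$ is bounded. Together they give
$B'\le-\Delta B+C\sigma^{-2}N^2$, so $B=O(\sigma^{-2})$ and
$A'=O(\sigma^{-2})$. Thus $A$ has a limit $A_\infty\ge0$, and
\begin{equation}\label{L2}
\|f-A_\infty\psi_\infty\|=O(\sigma^{-1}).
\end{equation}

It remains to exclude $A_\infty=0$. By (\ref{N}), $N$ never exceeds
$CN(\sigma)$ at times later than $\sigma$, and
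$\int_\sigma^\infty B\le CN(\sigma)^2$. If $A_\infty=0$, integrating
(\ref{A}) from $\sigma$ to infinity and using the Cauchy--Schwarz inequality
gives $|A|\le C\sigma^{-1/2}N$. Then $B\ge N^2/2$ at late times, and
(\ref{N}) forces $N=O(e^{-\Delta\sigma/3})$.

A positive solution cannot decay that fast. The function
$\tilde f=e^{-\eta z^2/4}f$ satisfies
\begin{equation}\label{ftilde}
\tilde f_\sigma=\tilde f_{zz}-\left[z-E-q+
\frac{\eta_0(\eta_0-1)}{4\sigma^2}\,z^2\right]\tilde f .
\end{equation}
Choose $L$ so large that the lowest Dirichlet eigenvalue of
$-\partial_z^2+z$ on $(0,L)$ is below $a_1+\Delta/8$. On this interval the
bracket tends uniformly to $z-a_1$. At late times, $e^{-\Delta\sigma/4}$
times the corresponding eigenfunction is therefore a subsolution. By the
strong maximum principle and Hopf's lemma, a small multiple of it starts
below $\tilde f$, and so it remains below. This contradicts the bound on
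$N$, and we conclude that $A_\infty>0$.

%--------------------------------------------------------
\subsection{Accretion before merger}
\label{before}
%--------------------------------------------------------

To use (\ref{flux}) we need the slope of $f$ at the edge. The difference
$h=f-A_\infty\psi$ obeys the boundary condition exactly, and on $0<z<1$ it
satisfies
\begin{equation}
\fl {\cal L}h\equiv h_\sigma-h_{zz}+\eta zh_z-(E-z-\eta/2+q)h=O(\sigma^{-1}).
\end{equation}
From (\ref{L2}) and the interior estimates, $h(1/8,\sigma)\to0$.

The function $\beta=\epsilon+z-z^2$ also obeys the boundary condition. On
$0<z<1/8$ and at late times, it satisfies ${\cal L}\beta\ge3/2$ and
${\cal L}(e^{-\sigma}\beta)\ge0$. Given any $\theta>0$, comparison from a
sufficiently late time then yields $|h|\le(\theta+Ce^{-\sigma})\beta$. It
follows that $|h_z(0,\sigma)|\le\theta+Ce^{-\sigma}$. For $\chi>0$ this is
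because $h_z=h/\epsilon$ at the edge, and for $\chi=0$ it is because $h$ and
$\beta$ both vanish there. Since $\theta$ is arbitrary,
\begin{equation}\label{slope}
f_z(0,\sigma)\to A_\infty .
\end{equation}

We now insert (\ref{Lambda}) and (\ref{slope}) into (\ref{flux}). As
$\mu\gamma=1/16$, we have $b^{1/2-\mu}k^{1/2}\propto\tau^{\gamma-17/16}$,
which is the whole prefactor when $\chi=0$. When $\chi>0$ there are two more
factors, $\sigma^{\epsilon_0}\propto\tau^{\gamma-1}$ and
$P^{-1}\propto\tau^{1-2\gamma}$, and the prefactor becomes $\tau^{-17/16}$.
Expressing these powers in terms of $P$ proves (\ref{decline}).

%--------------------------------------------------------
\subsection{The merger and its afterglow}
\label{after}
%--------------------------------------------------------

Fix a time $-\tau_*$ close to merger, and use a star for quantities
evaluated then. In the $(x,t)$ plane, draw the tangent to the path of the
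edge at that time. We will evaluate the solution at two points $(X,T)$ on
this line:
\begin{equation}
\fl {\rm (i)}\ \ X=0,\ \ T=\frac{1-\gamma}{\gamma}\,\tau_*;\qquad
{\rm (ii)}\ \ X=(1-\gamma)b_*,\ \ T=0 .
\end{equation}
With $s=T-t$, the Green's function of Lynden-Bell and Pringle \cite{lbp:74}
for equation (\ref{weq}) supplies the kernels
\begin{equation}
\fl K_{\rm i}=\frac{x^{1/2+\mu}e^{-x^2/4s}}{2^{1+2\mu}\Gamma(1+\mu)s^{1+\mu}},
\qquad
K_{\rm ii}=\frac{\sqrt{Xx}}{2s}\,e^{-(X^2+x^2)/4s}
I_\mu\!\left(\frac{Xx}{2s}\right).
\end{equation}
As $t\to T$, the integral $\int wK\,dx$ tends to a limit $J$, which is
$\dot m(T)$ in case (i) and $w(X,0)$ in case (ii).

In both cases we write $K=\tilde K e^{-(x-X)^2/4s}$. Then
$\partial_x\ln\tilde K=O(1/x)$ throughout the disk for $-\tau_*\le t<0$. In
case (ii) this follows from the expansion of $I_\mu$ at large argument,
since $Xx/s\ge CP_*$ with $C>0$. The same expansion gives
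$\tilde K\simeq(4\pi s)^{-1/2}$ uniformly. Each kernel solves the adjoint of
(\ref{weq}), so Green's identity gives
\begin{equation}\label{green}
\fl J=\int_{b_*}^\infty (wK)_{t=-\tau_*}\,dx
-\int_{-\tau_*}^0\left(w_xK-wK_x-VwK\right)_{x=b}dt .
\end{equation}
We measure both terms in units of
$W_*=(k^{-1/6}e^{-S}\Lambda K)_*$, with $K$ taken at the edge.

The tangent condition is $(b_*-X)/s_*=V_*$. It makes the factor $e^{Vy/2}$
in (\ref{gauge}) cancel against the kernel, so the first term is
\begin{equation}
\fl W_*\int_0^\infty f(z,\sigma_*)R(z)\,dz,\qquad
R=e^{-y^2/4s_*}\,\frac{\tilde K(b_*+y)}{\tilde K(b_*)} .
\end{equation}
Here $y^2/s_*\propto z^2/\sigma_*$ and $y/b_*\propto z/\sigma_*^2$. Thus $R$
is uniformly bounded, tends to one at fixed $z$, and has
$\|R\|=O(\sigma_*^{1/4})$. By (\ref{L2}), replacing $f$ by
$A_\infty\psi_\infty$ costs only $O(\sigma_*^{-3/4})$, and the integral
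tends to $A_\infty\int_0^\infty\psi_\infty dz$.

For the second term, define $v=(b-X)/s$ and $\Theta=S+(b-X)^2/4s$. From
(\ref{gauge}), the integrand is
\begin{equation}
\fl k^{1/2}\Lambda\tilde Ke^{-\Theta}f_z(0,\sigma)
\left[1-\epsilon k^{-1/3}\left(\frac{V-v}{2}+O(1/b)\right)\right].
\end{equation}
Since $\epsilon k^{-1/3}\le2/V$, the square bracket is
$1+O(|1-v/V|+1/P)$. Direct differentiation gives
\begin{equation}
\dot\Theta=(V-v)^2/4 .
\end{equation}
At the point of tangency $v=V$ and $\dot v=0$. We change variable to
$\zeta=\sigma-\sigma_*$, with $dt=k^{-2/3}d\zeta$. At fixed $\zeta$ we then
have $V-v\simeq2k_*(t+\tau_*)$, so $\Theta-\Theta_*\to\zeta^3/3$. Also
$\Lambda/\Lambda_*\to e^{-a_1\zeta}$, and the square bracket tends to one.

For all $\zeta\ge0$ we have $\Theta\ge\Theta_*$. Apart from the factor
$e^{-a_1\zeta}$ in $\Lambda/\Lambda_*$, everything else in the normalized
integrand is bounded by a constant times a fixed power of
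$\sigma/\sigma_*\le1+\zeta$. Dominated convergence therefore applies, and
\begin{equation}\label{Jlim}
\fl \frac{J}{W_*}\to A_\infty\left[\int_0^\infty\psi_\infty dz-Y(0)\right],
\qquad Y(z)=\int_0^\infty e^{(z-a_1)\zeta-\zeta^3/3}d\zeta .
\end{equation}

The bracket can be evaluated exactly. The function $Y$ is $\pi$ times the
Scorer function ${\rm Hi}(z-a_1)$. It satisfies $Y''-(z-a_1)Y=1$, and it is
asymptotic to $\pi\,{\rm Bi}(z-a_1)$ at large $z$. Hence
$(\psi_\infty Y'-\psi_\infty'Y)'=\psi_\infty$. The quantity in parentheses
is $-Y(0)$ at $z=0$, and it tends to $1/A_1$ at infinity because the
Wronskian of Ai and Bi is $1/\pi$. The bracket in (\ref{Jlim}) is thus
$1/A_1$.

Eliminating $A_\infty$ with (\ref{flux}) and (\ref{slope}), and dropping the
stars, we obtain
\begin{equation}\label{ring}
J\simeq2\mu\,b^{\mu-1/2}K(b,-\tau)\,
\frac{(1+\chi P/2)\,\dot m(-\tau)}{A_1k^{2/3}} .
\end{equation}
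This is the signal of a single ring of gas released at the edge at time
$-\tau$, with mass equal to the fraction on the right.

In case (i) we substitute $s=\tau/\gamma$, $b^2/4s=\mu P/2$, and
$sk^{2/3}=[(1-\gamma)/\gamma]^{2/3}(\mu P/2)^{1/3}$, which gives
(\ref{echo}). In case (ii) we use $(b-X)^2/4\tau=P/32$,
$b\tau^{1/2}k^{2/3}=(2/\gamma)(1-\gamma)^{2/3}(P/32)^{5/6}$, and
$\Sigma/\Sigma_s=w/X^{1/2+\mu}$, which gives (\ref{profile}).

%--------------------------------------------------------
\subsection{Long-term trends}
\label{trends}
%--------------------------------------------------------

By a disk fed since the remote past, we mean a solution with
$g=x^{2\mu}+O[(x^2+\tau)^{1/8}]$ for $\tau\ge1$. To construct it we use the
following solutions of (\ref{pde}), defined for $j<\mu$:
\begin{equation}
\Phi_j=\frac{(x^2/4)^\mu}{\Gamma(\mu)}\int_0^\infty
e^{-x^2/4s}s^{-1-\mu}(s-t)_+^{\,j}\,ds .
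\end{equation}
For $t<0$, $\Phi_j$ lies between two positive multiples of $(x^2+\tau)^j$.
It equals $\tau^j\Gamma(\mu-j)U(-j,1-\mu,x^2/4\tau)/\Gamma(\mu)$, where $U$
is Tricomi's function, and so has the differentiable expansion
\begin{equation}
\fl \Phi_j=\tau^j\left[1+D_j(x^2/\tau)^\mu+O(x^2/\tau)\right],\qquad
D_j=\frac{\Gamma(-\mu)\Gamma(\mu-j)}{4^\mu\Gamma(\mu)\Gamma(-j)} .
\end{equation}
At the edge $x^2/\tau=\tau^{-\kappa}$. For large $\tau$, therefore,
\begin{equation}
\fl {\cal B}\Phi_j=\tau^j[1+\lambda D_j\tau^{-\delta}+O(\tau^{-\kappa})],
\qquad {\cal B}x^{2\mu}=\tau^{1/8}[\lambda+O(\tau^{-\kappa})].
\end{equation}
Since $\kappa\ge2\delta$, the combination
\begin{equation}
g_2=x^{2\mu}-\lambda\Phi_{1/8}+\lambda^2D_{1/8}\Phi_{1/8-\delta}
\end{equation}
has ${\cal B}g_2=O(\tau^{j_2})$, where $j_2=1/8-2\delta$.

Let $u=g-g_2$, and pick $j_1$ between $1/8$ and $\mu$. For large $C$ and any
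$\theta>0$, the functions $C\Phi_{j_2}+\theta\Phi_{j_1}\pm u$ have
${\cal B}>0$ at all sufficiently early times, and they are positive when
$x^2+\tau$ is large. They cannot have a negative minimum, so letting
$\theta\to0$ gives $|u|\le C\Phi_{j_2}$. The same barrier proves that the
solution exists, by starting from $g_2$ at ever earlier times and passing to
a limit. Comparison with $\theta\Phi_{j_1}$ shows that it is unique and
non-negative.

The contribution of $u$ to $\dot m$ is $O(\tau^{-2\delta})$. For $\chi>0$
this is immediate, since the contribution is
$(u-{\cal B}u)/(\chi\tau^{1/8})$. For $\chi=0$ we apply the boundary
gradient estimate on $b<x<2b$ over a time $b^2\ll\tau$. The boundary values
of $u$ are $O(\tau^{j_2})$, with time derivative $O(\tau^{j_2-1})$, so
$u_x=O(\tau^{j_2}/b)$ as required. Evaluating (\ref{bc}) on $g_2$ now gives
$\dot m=1-\lambda D_{1/8}\tau^{-\delta}+O(\tau^{-2\delta})$.

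For the afterglow, note that $\delta\ge1/8$, so that
$g-x^{2\mu}+\lambda\Phi_{1/8}$ is bounded at any fixed early time. It stays
bounded up to merger: at small $x$ because $g$ does, and at larger $x$ by
the maximum principle. After merger it vanishes at $x=0$, and the kernel
$K_{\rm i}$ shows that it contributes $O(t^{-\mu})$ to $\dot m$, with
$\mu\ge2\delta-(\mu-1/4)$. To recover the error stated in (\ref{wings}) for
every $n$, we keep one more term. The function $\Phi_{1/8-\delta}$ at a
fixed early time is $O[(1+x^2)^{1/8-\delta}]$, and so is the difference
above. Since $1/8-\delta=1/4-\mu$ lies in $[-1/4,0]$, comparison with
$\Phi_{1/8-\delta}$ on the region outside the initial edge preserves this
bound up to $t=0$. Integration against $K_{\rm i}$ then gives a contribution
$O(t^{1/8-\delta-\mu})=O(t^{-2\delta})$. The remaining term is
\begin{equation}
\lim_{x\to0}\frac{\Phi_{1/8}}{x^{2\mu}}=
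\frac{\Gamma(9/8)\Gamma(\delta)}{4^\mu\Gamma(\mu)\Gamma(1+\mu)}\,t^{-\delta}.
\end{equation}
The reflection formula for $\Gamma$, together with
$|t|^{-\delta}=(32\mu^2P)^\mu$, completes the proof of (\ref{wings}) and
(\ref{cpm}).

%--------------------------------------------------------
\subsection{An upper limit at finite $P$}
\label{limit}
%--------------------------------------------------------

For the fed disk with $\chi=0$, we can replace the unknown constant in
(\ref{decline}) by an explicit bound. The function $x^{2\mu}-b^{2\mu}$ is a
supersolution that vanishes at the edge, so it bounds $g$. As $\mu\le1/2$,
this implies $w\le2\mu b^{\mu-1/2}y$. In other words, $f$ lies below the
straight line whose slope would give $\dot m=1$ in (\ref{flux}).

Let $\tau_1$ be the time at which $\eta=2a_1/3$, and let $P_1$ be the value
of $P$ then. At that time $\tilde f$ lies below the same slope times
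$\varphi=ze^{-a_1z^2/6}$. Now
\begin{equation}
(\psi_\infty'\varphi-\psi_\infty\varphi')'
=(z-a_1^2z^2/9)\,\psi_\infty\varphi .
\end{equation}
The right side changes sign once, from positive to negative, and the
Wronskian vanishes at both ends. The Wronskian is therefore positive, and
$\varphi\le\psi_\infty$.

Because $\eta_0>1$, the function $\psi_\infty\exp(\int\max_zq\,d\sigma)$ is
a supersolution of (\ref{ftilde}). The integral from $\tau_1$ to merger is
$(1/4-\mu^2)\tau_1^\kappa/\kappa$. Comparing slopes at the edge, we find for
every $P\ge P_1$
\begin{equation}\label{bound}
\fl \dot m\le e^{(1/4-\mu^2)\tau_1^\kappa/\kappa}\,\frac{F(P)}{F(P_1)},
\qquad F(P)=P^{\,p}e^{-S-a_1\sigma}.
\end{equation}
For $n=0$ this gives $P_1=2.98$ and $\dot m\le42F(P)$. For $n=1/2$ it gives
$P_1=2.82$ and $\dot m\le22F(P)$.

%--------------------------------------------------------
\subsection{Density-dependent viscosity}
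\label{nonlinear}
%--------------------------------------------------------

The results above rely on a viscosity that stays finite as the gas thins
out. If it vanishes with the density, the disk has a sharp front
\cite{lyubarskij:87}, and a standard barrier argument shows that accretion
stops completely.

Take $\chi=0$, suppose $\Sigma\le\Sigma_s$, and multiply $\nu$ by
$(\Sigma/\Sigma_s)^d$ with $d>0$. Then $\Pi=\Pi_0(\Sigma/\Sigma_s)^d$, with
$\Pi_0=(1+d)/d$, obeys the porous medium equation
\begin{equation}
\Pi_t=d\,\Pi\left(\Pi_{xx}+\frac{1+2\mu}{x}\,\Pi_x\right)+\Pi_x^2 .
\end{equation}
Starting at any time $-\tau_2$, with the edge at $b_2$, define
\begin{equation}
\fl x_f^2=\frac{b_2^2}{2}\left(1-\frac{t+\tau_2}{T_2}\right),\qquad
T_2=\frac{b_2^2}{8\Pi_0[2+d(1+\mu)]},
\end{equation}
and $\bar\Pi=\Pi_0\min\{1,\,2(x^2-x_f^2)_+/b_2^2\}$. Where
$0<\bar\Pi<\Pi_0$ we have $x\le b_2$. There $\bar\Pi_t=\Pi_0/T_2$, while the
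right side of the equation is at most $\Pi_0/T_2$. Thus $\bar\Pi$ is a
supersolution, and it starts above $\Pi$.

By the comparison principle \cite{vazquez:07}, there is no gas inside $x_f$.
Since $T_2/\tau_2\propto\tau_2^{-\kappa}$, we can choose $\tau_2$ so that
$T_2>\tau_2$. Then $\dot m=0$ from some time before merger until at least
$T_2-\tau_2$ after it.

%--------------------------------------------------------
\section{OBSERVATIONS}
\label{observations}
%--------------------------------------------------------

\subsection{Precursors}

Long before merger, the sign of the torque decides whether the source fades
or brightens, as ZCF found. The product $\lambda P^\mu$ in (\ref{wings})
does not depend on $\xi$, so we can compare with their formulae directly.
Expanded at large $|t|$, these give $(c_-,c_+)=(1,\,1.88)$ for $n=0$ and
$(0.60,\,1.44)$ for $n=1/2$. The exact values are $(0.983,\,1.82)$ and
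$(0.735,\,1.66)$. The two-zone model is thus very good for constant
viscosity, and low by about 18\% and 14\% for the alpha disk. The ratio
$c_+/c_-$ depends on $n$ alone, so a measurement of both trends would give
the slope of the viscosity law.

Close to merger the sign of the torque no longer matters. By
(\ref{decline}), a source that has been brightening must turn over and fade
faster than any power of $\tau$. This agrees qualitatively with the reversal
that ZCF saw in their simulations.

For scale, an equal-mass binary with $\xi=2$ and constant viscosity
$\nu=\bar\nu\,GM/c$ has $P=8.5\,\bar\nu^{-1}(GM/c^2a)^2$. With
$\bar\nu=10^{-3}$ and a torque-free edge, (\ref{bound}) limits the supply to
2\% of $\dot M_\infty$ when $P=30$, near $a=17\,GM/c^2$. The limit is below
$10^{-5}$ when $P=100$, near $a=9\,GM/c^2$. With $\bar\nu=0.03$, on the
other hand, $P$ is still below 3 at $a=10\,GM/c^2$, and the shut-off regime
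is hardly entered. The same theory can therefore describe both an empty
cavity and a disk that follows the binary.

\subsection{Afterglows}

A GW detection would fix the time of merger, and equation (\ref{echo}) would
then pair each point on the decline with one on the rise. For an alpha disk
with a torque-free edge, the relation is simply
\begin{equation}
\dot M(13\tau/3)\simeq0.200\,e^{-P/6}\,\dot M(-\tau).
\end{equation}
The supply rate and the history of the disk cancel in the ratio, which
measures $P$, and hence the viscosity at the edge.

The dip is strongly asymmetric. The leading exponent is $S$ before merger
and $S+\mu P/2$ at the paired time afterwards. In the limit of a very deep
dip, the times after and before merger at which $\dot m$ has the same value
are therefore in the ratio $[(6+n)/(2-n)]^{(6+n)/(2+n)}$, which is 27 for
$n=0$. This limit is approached very slowly. For $n=0$ the term $a_1\sigma$
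is larger than $S$ until $P\approx450$, so the Airy term controls the
exponent at any depth likely to be observed.

Equations (\ref{decline}) and (\ref{profile}) also give the shape of the
cavity at merger. Since $P\propto r^{-(2+n)}$, the density falls off at
small radii as $\exp[-(r_c/r)^{2+n}]$ to leading order in the exponent, with
$r_c$ a constant. This profile could replace the assumed cut-offs used as
initial data for afterglow calculations \cite{tanaka:10,shapiro:10}.

\subsection{Limitations}

Our $\dot M$ is the rate at which gas enters the cavity. The mini-disks
around the two holes can delay the response of the luminosity. We have also
left out the eccentricity of the cavity, the mass loss and recoil at merger,
and all relativistic corrections, so the formulae apply only while the edge
is well outside the innermost stable orbit. Magnetic fields can make the dip
much shallower, and precession shocks can speed up the recovery
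\cite{avara:26}.

Within the model, we have not calculated ${\cal C}$, beyond the bound of
section \ref{limit}. The small parameter of the boundary layer is
$1/\sigma\propto P^{-1/3}$, so sizeable corrections to
(\ref{decline})--(\ref{profile}) should be expected at moderate $P$. The
inequality (\ref{bound}) needs no such correction.

%--------------------------------------------------------
\section{CONCLUSION}
%--------------------------------------------------------

A disk with fixed viscosity never quite loses contact with its binary. A
thin layer of gas follows the edge inwards, decaying in the lowest Airy mode
at a rate that is asymptotically independent of the torque. The gas left
behind at each moment forms a definite part of the cavity at merger, and it
reaches the remnant at a definite later time. The decline, the cavity, and
the early afterglow are thus all fixed by a single constant, which cancels
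when any two are compared.

Several questions follow from this. How large must $P$ be before the
relation between decline and afterglow is accurate? Does it survive in an
eccentric cavity? Does MHD turbulence in the thinning gas behave more like a
fixed viscosity, or like one that vanishes with the density? Simulations of
thin disks that run from before decoupling through the afterglow could
answer all three.

\section*{References}
\begin{thebibliography}{99}
\bibitem{schnittman:13} Schnittman J D 2013 Astrophysics of super-massive
black hole mergers, arXiv:1307.3542
\bibitem{noble:12} Noble S C {\it et al} 2012 \ApJ {\bf 755} 51
\bibitem{armitage:02} Armitage P J and Natarajan P 2002 \ApJL {\bf 567} L9
\bibitem{milos:05} Milosavljevi\'c M and Phinney E S 2005 \ApJL {\bf 622} L93
\bibitem{tanaka:10} Tanaka T and Menou K 2010 \ApJ {\bf 714} 404
\bibitem{shapiro:10} Shapiro S L 2010 {\it Phys.\ Rev.}\ D {\bf 81} 024019
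\bibitem{farris:15} Farris B D, Duffell P, MacFadyen A I and Haiman Z 2015
\MNRAS {\bf 447} L80
\bibitem{dittmann:23} Dittmann A J, Ryan G and Miller M C 2023 \ApJL
{\bf 949} L30
\bibitem{zrake:25} Zrake J, Clyburn M and Feyan S 2024 Changing-look
inspirals, arXiv:2410.04961
\bibitem{novikov:81} Novikov A A 1981 {\it Math.\ USSR Sbornik} {\bf 38} 495
\bibitem{groeneboom:89} Groeneboom P 1989 {\it Probab.\ Theory Relat.\
Fields} {\bf 81} 79
\bibitem{ferrari:05} Ferrari P L and Spohn H 2005 {\it Ann.\ Probab.}
{\bf 33} 1302
\bibitem{maillard:16} Maillard P and Zeitouni O 2016 {\it Ann.\ Inst.\ H.\
Poincar\'e Probab.\ Statist.} {\bf 52} 1144
\bibitem{meerson:19} Meerson B and Smith N R 2019 Geometrical optics of
constrained Brownian motion: three short stories, arXiv:1901.04209
\bibitem{lbp:74} Lynden-Bell D and Pringle J E 1974 \MNRAS {\bf 168} 603
\bibitem{peters:64} Peters P C 1964 {\it Phys.\ Rev.} {\bf 136} B1224
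\bibitem{lieberman:96} Lieberman G M 1996 {\it Second Order Parabolic
Differential Equations} (Singapore: World Scientific)
\bibitem{lyubarskij:87} Lyubarskij Yu E and Shakura N I 1987 {\it Sov.\
Astron.\ Lett.} {\bf 13} 386
\bibitem{vazquez:07} V\'azquez J L 2007 {\it The Porous Medium Equation}
(Oxford: Oxford University Press)
\bibitem{avara:26} Avara M J, O'Neill D and Haiman Z 2026 A magnetic
unification of merging supermassive black hole binaries, arXiv:2609.25260
\end{thebibliography}

\end{document}
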